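\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\algrule}{\par\noindent\rule[0.025in]{\textwidth}{0.01in}\par\noindent}

\title{Packing multiway cuts via cut bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiway cut packing problem, $k$ sets of terminals share an
undirected graph with integral edge capacities $c_e$. Each set needs a
multiway cut, and edge $e$ should lie in at most $c_e$ of these cuts.
For feasible instances, Barman and Chawla (SODA'09) showed how to find
in polynomial time cuts that use each edge at most $8c_e+4$ times, and
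at most $c_e+2$ times when the terminal sets are pairs with a common
sink.

We give a short proof of their theorem, with the better bounds $4c_e+3$
and $c_e+1$. The idea is to ask each terminal set for a linearly
independent family of cuts. The resulting linear program has an
exchange property that forces every optimal solution to be laminar, so
no uncrossing algorithm is needed. A laminar solution is then rounded by
one bipartite matching or, for a common sink, greedily.
\end{abstract}

\section{Introduction}

This paper concerns the {\em multiway cut packing} problem (MCP). Its
input is a capacitated graph and $k$ sets of terminals, called
commodities. For each commodity we must choose a set of edges whose
removal disconnects its terminals from one another. The load of an edge
is the number of commodities that choose it, and we want loads to be
small compared with capacities. In the {\em common-sink $s$-$t$ cut
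packing} problem (CSCP), every commodity consists of a source and one
shared sink.

Rabani, Schulman and Swamy~\cite{RSS08} arrived at the MCP while
studying how to complete a partial labeling of a graph so that neighbors
get similar labels. They gave an $O(\log n/\log\log n)$ approximation
for graphs with $n$ vertices. Barman and Chawla~\cite{BC09} obtained the
first constant factor. Their main result \cite[Theorem~5]{BC09} is that
if the capacities $c_e$ can be met, then a polynomial-time algorithm
achieves loads $8c_e+4$ for the MCP and $c_e+2$ for the CSCP. We know of
no other proof of this result.

Their proof makes a fractional solution laminar and then rounds it. For
the MCP both stages are intricate. The first discretizes the solution,
applies four kinds of uncrossing rules, removes cycles from a two-colored
conflict graph, and regrows the cuts. The second reshapes the fractional
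cuts as it goes, tracks five classes of edges, and needs a fallback for
terminals that meet an overloaded edge.

{\bf Our results \& techniques.} We keep the two-stage plan, replace
both of these arguments, and obtain loads $4c_e+3$ and $c_e+1$.

Uncrossing is hard in~\cite{BC09} because each cut belongs to a terminal
and must keep out many other terminals at once. We do not give cuts
owners. Instead we ask a commodity $S$ for $|S|-1$ cuts whose indicator
vectors, together with the constant vector, span $\R^S$. Whether one cut
can replace another is then decided by a single linear functional. It
follows in a few lines that any two crossing cuts can be fractionally
uncrossed. So an optimum of a suitable linear program is laminar as it
stands.

To round, we view the laminar family as a tree and round the depths of
its nodes down to integers. This fixes how often each cut may be used,
and with it the edge loads, before any terminal is served. Hall's
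theorem then supplies a cut for every terminal that needs one. Apart
from bipartite matching, the proof relies on two textbook tools, the
ellipsoid method and Gomory--Hu trees. Both serve only to solve the
linear program.

{\bf Related work.} Several ingredients besides the overall plan come
from~\cite{BC09}. These are the use of balls of radius $1/2$ around
terminals, the idea of keeping only the inner half of a terminal's cuts,
and the rule of paying for an integral cut with the innermost unit of
weight. In particular, Section~\ref{sec:sink} is a streamlined form of
their algorithm {\em Round-1}. The bound $c_e+1$ is mentioned in their
introduction. Their theorem has $c_e+2$, since their first stage
slightly exceeds the capacities.

The linear-algebraic view of multiterminal cuts goes back to
Hassin~\cite{Has88}. That Gomory--Hu trees~\cite{GH61} yield minimum cut
bases is known (see Bunke et al.~\cite{BHMS10}), and we include the short
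argument for the variant we need. The potential $|C|\,|V\setminus C|$ is
the classical one for uncrossing; see Lov\'asz~\cite{Lov76} and Edmonds
and Giles~\cite{EG77}. Schlomberg, Thiele and Vygen~\cite{STV22} compute
laminar LP optima for a different problem, cycle packing in planar
graphs. Rounding by matching to unit slots is in the spirit of Shmoys
and Tardos~\cite{ST93}.

\section{Definitions and results}

An instance of the MCP consists of a graph $G=(V,E)$, positive integers
$c_e$ for $e\in E$, and commodities $S_1,\dots,S_k\subseteq V$, each of
size at least two. Different commodities may overlap. In the CSCP,
$S_a=\{s_a,t\}$ for every $a\in[k]$. For the MCP we let $t$ be an
arbitrary fixed vertex.

We use the word {\em cut} for a set $C\subseteq V$, and write $\one_C$
for its indicator vector and $\one=\one_V$. Put
$\delta_C(u,v)=|\one_C(u)-\one_C(v)|$. We say that $C$ {\em separates}
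$u$ and $v$ if $\delta_C(u,v)=1$. For a function $f$ on cuts and a
family $U$ of cuts, $f(U)$ means $\sum_{C\in U}f(C)$.

An {\em integral packing} $\A$ gives each commodity $a$ a family $\A_a$
of cuts such that any two vertices of $S_a$ are separated by a member of
$\A_a$. Its load on $e=uv$ is
$\ell^\A_e=\sum_a\sum_{C\in\A_a}\delta_C(u,v)$. The edges leaving the
members of $\A_a$ form a multiway cut for $S_a$, and $e$ lies in at most
$\ell^\A_e$ of these $k$ multiway cuts.

The standing assumption of~\cite{BC09} is that some choice of multiway
cuts respects the capacities. As there, we need only the weaker
assumption that the following relaxation is feasible. Its variables are
semimetrics $d_1,\dots,d_k$ on $V$.
\begin{equation}
d_a(r,s)\ge 1\quad\forall a\in[k],\ r\ne s\in S_a,
\qquad\qquad
\sum_a d_a(u,v)\le c_{uv}\quad\forall uv\in E.
\tag{MCP-LP}\label{eqn:LP}
\end{equation}
(Given multiway cuts, let $d_a(u,v)$ be $1$ if the $a$th one disconnects
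$u$ from $v$, and $0$ otherwise.)

A family of sets is {\em laminar} if any two members are nested or
disjoint. The two stages of the proof meet in the following notion.

\begin{definition}
A fractional laminar packing is a laminar family $\LL$ of non-empty
subsets of $V\setminus\{t\}$ with weight functions
$w_1,\dots,w_k:\LL\to[0,1]$ such that
\begin{equation}\label{eqn:sep}
\sum_{C\in\LL}w_a(C)\,\delta_C(r,s)\ge 1
\qquad\text{for all $a\in[k]$ and distinct $r,s\in S_a$.}
\end{equation}
We write $w=\sum_a w_a$. The load of the packing on $e=uv$ is
$\ell^w_e=\sum_{C\in\LL}w(C)\,\delta_C(u,v)$.
\end{definition}

Throughout, $\gamma=1$ if every commodity has two terminals, and
$\gamma=2$ otherwise.

\begin{lemma}\label{lem:lam}
If \ref{eqn:LP} is feasible, then a fractional laminar packing with
$\ell^w_e\le\gamma c_e$ for all $e\in E$ can be found in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:round1}
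For the CSCP, algorithm {\em Greedy} turns a fractional laminar packing,
in polynomial time, into an integral packing with
$\ell^\A_e<\ell^w_e+2$ for all $e\in E$.
\end{lemma}

\begin{lemma}\label{lem:round2}
For the MCP, algorithm {\em Match} turns a fractional laminar packing,
in polynomial time, into an integral packing with
$\ell^\A_e<2\ell^w_e+4$ for all $e\in E$.
\end{lemma}

Section~\ref{sec:rounding} proves the two rounding lemmas, and
Section~\ref{sec:laminar} proves Lemma~\ref{lem:lam}. Since $\ell^\A_e$
and $c_e$ are integers, the three lemmas give the main theorem.

\begin{theorem}\label{thm:main}
Given an instance of the MCP for which \ref{eqn:LP} is feasible, one can
find in polynomial time an integral packing $\A$, and hence a multiway
cut for every commodity, with $\ell^\A_e\le 4c_e+3$ for all $e\in E$.
For the CSCP one can achieve $\ell^\A_e\le c_e+1$ for all $e\in E$.
\end{theorem}

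\section{Rounding a fractional laminar packing}
\label{sec:rounding}

\subsection{A common sink (proof of Lemma~\ref{lem:round1})}
\label{sec:sink}

The algorithm appears in Figure~\ref{fig:greedy}. The cuts containing a
given vertex form a chain, so the order in Step~3 is well defined.

\begin{figure}[ht]
\begin{small}
\algrule
{\bf Input:} A fractional laminar packing for the CSCP.\\
{\bf Output:} For each $a\in[k]$, a cut $A_a$ with $s_a\in A_a$ and
$t\notin A_a$.
\algrule
Start with $T=[k]$, and repeat until $T$ is empty:
\begin{enumerate}
\item Delete from $\LL$ every cut that has weight $w(C)=0$ or contains
no source $s_a$ with $a\in T$.
\item Choose an inclusion-minimal $A\in\LL$ and an $a\in T$ with
$s_a\in A$. Set $A_a=A$ and remove $a$ from $T$.
\item Remove a total of one unit of $w$-weight from the cuts containing
$s_a$, exhausting smaller cuts first.
\end{enumerate}
\algrule
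\end{small}
\caption{Algorithm {\em Greedy}---rounding for a common sink}
\label{fig:greedy}
\end{figure}

{\bf Feasibility.} For $X\subseteq[k]$, let $N(X)$ be the current weight
of the cuts that contain some $s_b$ with $b\in X$. We claim that
$N(X)\ge|X|$ for all $X\subseteq T$ at the start of every iteration.
Applied to singletons, this shows that Steps~2 and~3 can be carried out.

The claim holds initially by~\eqref{eqn:sep}, as no cut contains $t$, and
Step~1 does not affect it. Suppose that $a$ is served, let $X$ be a set
of remaining commodities, and let $N'$ denote values after Step~3. If no
cut counted by $N(X)$ loses weight, there is nothing to prove. If one
does, it lies inside every cut that contains $s_a$ and still has
positive weight. Hence
\[
N'(X)=N'(X\cup\{a\})=N(X\cup\{a\})-1\ge|X|.
\]

{\bf Loads.} For an edge $e=uv$, let $\alpha_{uv}$ be the weight of the
cuts that contain $u$ but not $v$. It never increases. Suppose that
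Step~2 chooses $A$ with $u\in A$ and $v\notin A$, so that
$\alpha_{uv}>0$. As $A$ is minimal, the cuts containing $u$ are exactly
those containing $s_a$, and the ones that miss $v$ come first in this
chain. So Step~3 lowers $\alpha_{uv}$ to $\max\{\alpha_{uv}-1,0\}$. The
same holds with $u$ and $v$ exchanged. In terms of the initial values,
therefore,
\[
\ell^\A_e\le\lceil\alpha_{uv}\rceil+\lceil\alpha_{vu}\rceil
<\alpha_{uv}+\alpha_{vu}+2=\ell^w_e+2 .
\]
This proves Lemma~\ref{lem:round1}.\qed

\subsection{Arbitrary commodities (proof of Lemma~\ref{lem:round2})}
\label{sec:general}

Add $V$ and all missing singletons to $\LL$, with weight zero. Under
inclusion $\LL$ is now a tree whose root is $V$ and whose leaves are the
singletons. Let $C^+$ be the parent of $C$. A {\em branch} is a path that
starts at a leaf, goes upward, and stops before the root. The cuts that
separate two vertices form two disjoint branches, which end just below
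the smallest cut containing both.

The algorithm appears in Figure~\ref{fig:match}. A {\em terminal} is
here a pair $(a,r)$ with $r\in S_a$.

\begin{figure}[ht]
\begin{small}
\algrule
{\bf Input:} A fractional laminar packing for the MCP, viewed as a tree.\\
{\bf Output:} An integral packing $\A$.
\algrule
\begin{enumerate}
\item Let $h(C)=2\sum_{D\in\LL,\,D\supseteq C}w(D)$. Make $m(C)$ copies
of each $C\in\LL\setminus\{V\}$, where
\[
m(C)=\lfloor h(C)\rfloor-\lfloor h(C^+)\rfloor+
\begin{cases}1&\text{if $C$ is a leaf,}\\0&\text{otherwise.}\end{cases}
\]
\item For each terminal $(a,r)$, climb from $\{r\}$ until the visited
cuts have total $w_a$-weight at least $1/2$ or the root is reached. Let
$I_{a,r}$ be the set of visited cuts. Call the terminal {\em active} if
$V\notin I_{a,r}$.
\item Match the active terminals to distinct copies so that $(a,r)$
receives a copy of a cut in $I_{a,r}$. Let $\A_a$ consist of the cuts
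received by the terminals of commodity $a$.
\end{enumerate}
\algrule
\end{small}
\caption{Algorithm {\em Match}---rounding for arbitrary commodities}
\label{fig:match}
\end{figure}

Since $0\le m(C)\le 2k+1$, the matching problem has polynomial size.
Along a branch $P$, the sums of $m(C)$ and of $2w(C)=h(C)-h(C^+)$ both
telescope, and so
\begin{equation}\label{eqn:branch}
2w(P)<m(P)<2w(P)+2 .
\end{equation}

{\bf Loads.} Each copy is used at most once. Applying~\eqref{eqn:branch}
to the two branches that separate the ends of $e$ gives
$\ell^\A_e<2\ell^w_e+4$.

{\bf Separation.} Let $r,s\in S_a$ be distinct. By~\eqref{eqn:sep}, one
of the two branches separating them, say the one starting at $\{r\}$,
has $w_a$-weight at least $1/2$. This branch contains $I_{a,r}$. So
$(a,r)$ is active, and every cut in $I_{a,r}$ contains $r$ but not $s$.
Whichever of them it receives separates $r$ from $s$. We also see that
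$I_{a,r}\cap I_{a,s}=\emptyset$.

{\bf The matching exists.} Let $X$ be a set of active terminals and
$U=\bigcup_{(a,r)\in X}I_{a,r}$. Paths of the same commodity are
disjoint, so
\[
w(U)=\sum_a w_a(U)\ge\sum_{(a,r)\in X}w_a(I_{a,r})\ge|X|/2 .
\]
Every non-leaf in $U$ has a child in $U$. Linking it to one such child
partitions $U$ into branches. Now~\eqref{eqn:branch} gives
$m(U)\ge 2w(U)\ge|X|$, which is Hall's condition. This proves
Lemma~\ref{lem:round2}.\qed

\section{Constructing a fractional laminar packing}
\label{sec:laminar}

\subsection{A linear program over cut bases}

\begin{definition}
A basis for commodity $a$ is a set $B$ of $|S_a|-1$ cuts such that the
vectors $\one$ and $\one_C$, $C\in B$, restricted to $S_a$, form a basis
of $\R^{S_a}$. A cut $D$ can replace $C\in B$ if
$(B\setminus\{C\})\cup\{D\}$ is again a basis for $a$.
\end{definition}

Any two vertices of $S_a$ are separated by some cut of a basis, since
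otherwise all vectors in the span would agree on them. We also have the
usual exchange property.

\begin{lemma}\label{lem:exchange}
Let $C$ belong to a basis $B$. If $\one_C$ is a linear combination of
$\one,\one_{D_1},\dots,\one_{D_p}$, then some $D_i$ can replace $C$.
\end{lemma}
\begin{proof}
In $\R^{S_a}$, the vector $\one$ and the other cuts of $B$ span a
hyperplane. It misses $\one_C$, so it misses some $\one_{D_i}$.
\end{proof}

Our program has a variable $x_{a,B}\ge0$ for each commodity $a$ and each
basis $B$ for $a$. For every pair of vertices, adjacent or not, put
$\ell^x(u,v)=\sum_{a,B}x_{a,B}\sum_{C\in B}\delta_C(u,v)$. The program is
\begin{equation}
\min\sum_{\{u,v\}\subseteq V}\ell^x(u,v)
\quad\text{s.t.}\quad
\sum_B x_{a,B}=1\ \ \forall a\in[k],\qquad
\ell^x(u,v)\le\gamma c_{uv}\ \ \forall uv\in E.
\tag{Basis-LP}\label{eqn:BLP}
\end{equation}

\begin{lemma}\label{lem:feasible}
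If \ref{eqn:LP} is feasible, then so is \ref{eqn:BLP}.
\end{lemma}
\begin{proof}
Fix $a$, and let $R$ be $S_a$ with one vertex left out. For $r\in R$ put
$g_r(v)=\max\{0,1-\gamma d_a(r,v)\}$. Draw $\theta$ uniformly from
$[0,1)$. The cut $\{v:g_r(v)>\theta\}$ meets $S_a$ exactly in $r$, so
these $|R|$ cuts form a basis. Let $x_{a,B}$ be the probability that this
basis is $B$. The expected number of its cuts that separate $u$ and $v$
is $\sum_{r\in R}|g_r(u)-g_r(v)|$, and it suffices to bound this sum by
$\gamma d_a(u,v)$.

If at most one term is non-zero, the bound is the triangle inequality.
Otherwise $\gamma=2$, and the functions $g_r$ have disjoint supports.
The sum is then, for some $r\ne s$,
\[
g_r(u)+g_s(v)=2\bigl(1-d_a(r,u)-d_a(s,v)\bigr)\le 2d_a(u,v),
\]
because $d_a(r,s)\ge1$.
\end{proof}

To solve the program we use two standard results.
\begin{itemize}
\item {\em The ellipsoid method} \cite[Section~6.5]{GLS88}. Suppose that
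a linear program in non-negative variables has an optimum, polynomially
many constraints, and coefficients of polynomial bit length. If the
separation problem for its dual is solvable in polynomial time, then an
optimal solution of polynomial support can be found in polynomial time.
\item {\em Gomory--Hu trees} \cite{GH61}. For any non-negative weights on
the pairs of $V$, one can find in polynomial time a tree on $V$ such
that deleting any tree edge $uv$ leaves the two sides of a minimum
$u$-$v$ cut.
\end{itemize}

\begin{lemma}\label{lem:solve}
If \ref{eqn:BLP} is feasible, an optimal solution can be found in
polynomial time.
\end{lemma}
\begin{proof}
The dual has variables $z_a$ for $a\in[k]$ and $y_e\ge0$ for $e\in E$.
Set $y_{uv}=0$ for non-edges, and let the cost of a cut be
$\pi(C)=\sum_{\{u,v\}}(1+y_{uv})\delta_C(u,v)$. The dual constraints say
that $z_a\le\pi(B)$ for every basis $B$ for $a$. To separate them it
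suffices to find a cheapest basis.

Take a Gomory--Hu tree for the weights $1+y_{uv}$ and root it at $t$. For
$v\ne t$, let $p(v)$ be the parent of $v$ and let $F_v$ be the vertex set
of the subtree at $v$. Telescoping along paths to the root shows that
every cut $C$ satisfies
\[
\one_C=\one_C(t)\,\one+\sum_{v\ne t}\bigl(\one_C(v)-\one_C(p(v))\bigr)\one_{F_v}.
\]
If $F_v$ has a non-zero coefficient, then $C$ separates $v$ from $p(v)$,
and so $\pi(F_v)\le\pi(C)$. By Lemma~\ref{lem:exchange}, the cuts of any
basis can be replaced one at a time by cuts $F_v$ at no extra cost. So a
cheapest basis occurs among these $|V|-1$ cuts, and the greedy algorithm
finds it.
\end{proof}

\subsection{Obtaining laminarity (proof of Lemma~\ref{lem:lam})}

The {\em corners} of two cuts $C$ and $D$ are the four entries of the
array
\[
\begin{array}{c|c}
C\cap D & C\setminus D\\ \hline
D\setminus C & V\setminus(C\cup D)
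\end{array}
\]
Two corners are {\em opposite} if they share neither a row nor a column.
The cuts {\em cross} if all four corners are non-empty. For opposite
corners $P$ and $Q$ we have the familiar inequality
\begin{equation}\label{eqn:corner}
\delta_P(u,v)+\delta_Q(u,v)\le\delta_C(u,v)+\delta_D(u,v)
\qquad\text{for all }u,v\in V.
\end{equation}
Indeed, the two sides are equal unless $u$ and $v$ lie one in each of the
other two corners, where the inequality reads $0\le2$. So if $C$ and $D$
cross, it is strict for some pair.

\begin{lemma}\label{lem:nocross}
Let $x$ be optimal for \ref{eqn:BLP}. If $x_{a,B}>0$ and $x_{b,B'}>0$,
then no $C\in B$ crosses any $D\in B'$.
\end{lemma}
\begin{proof}
Suppose that $C$ and $D$ cross. The indicators of the top row of the
array sum to $\one_C$, and those of the bottom row sum to $\one-\one_C$.
By Lemma~\ref{lem:exchange}, each row has a corner that can replace $C$
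in $B$. Call these corners $P_1$ and $P_2$. Likewise, each column has a
corner that can replace $D$ in $B'$. Call these $Q_1$ and $Q_2$.

Let $\varepsilon=\frac14\min\{x_{a,B},x_{b,B'}\}$. To {\em use} $P_i$ is
to move weight $\varepsilon$ from $x_{a,B}$ to
$x_{a,(B\setminus\{C\})\cup\{P_i\}}$. This adds
$\varepsilon(\delta_{P_i}-\delta_C)$ to $\ell^x$. Using $Q_j$ is defined
in the same way and adds $\varepsilon(\delta_{Q_j}-\delta_D)$. Any set of
these four moves keeps $x$ non-negative and preserves the equality
constraints, even if $(a,B)=(b,B')$.

If some $P_i$ is opposite to some $Q_j$, use these two. This case applies
whenever $P_1$ and $P_2$ share a column, because the $Q_j$ in the other
column is opposite to one of them. By symmetry it applies whenever $Q_1$
and $Q_2$ share a row. In the remaining case $P_1$ is opposite to $P_2$
and $Q_1$ is opposite to $Q_2$, and we use all four.

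By~\eqref{eqn:corner}, applied once in the first case and twice in the
second, no value $\ell^x(u,v)$ increases and at least one decreases.
This contradicts the optimality of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lam}]
Compute an optimal $x$ by Lemmas~\ref{lem:feasible} and~\ref{lem:solve}.
In each basis of its support, replace every cut containing $t$ by its
complement. Bases remain bases and $\ell^x$ is unchanged, so the solution
remains optimal. Let $\LL$ be the set of cuts that now occur in its
support, and put $w_a(C)=\sum_{B\ni C}x_{a,B}$.

The cuts in $\LL$ are non-empty and avoid $t$. By
Lemma~\ref{lem:nocross}, any two of them have an empty corner. It is not
the corner containing $t$, so they are nested or disjoint.
Condition~\eqref{eqn:sep} holds because every basis for $a$ separates
all pairs in $S_a$. Finally, $\ell^w_{uv}=\ell^x(u,v)\le\gamma c_{uv}$ for
every edge $uv$.
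\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}

As $c_e\ge1$, Theorem~\ref{thm:main} bounds the ratio of load to capacity
by $7$ for the MCP, compared with $12$ in~\cite{BC09}. For the CSCP,
Barman and Chawla show that deciding whether the capacities can be met is
NP-hard. The additive $1$ therefore cannot be removed unless P$=$NP.

Lemma~\ref{lem:lam} also bears on the ``laminarity gap'' discussed
in~\cite{BC09}. Making a fractional solution laminar costs a factor of at
most $2$. It costs nothing when all commodities are pairs, even without
a common sink, and for such instances Lemma~\ref{lem:round2} gives loads
at most $2c_e+3$. An example in~\cite{BC09} shows that some loss is
unavoidable once commodities have three terminals. We do not know
whether the factor $2$ is tight.

\begin{small}
\begin{thebibliography}{99}

\bibitem{BC09}
S.~Barman and S.~Chawla.
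Packing multiway cuts in capacitated graphs.
In {\em Proc.\ SODA}, 2009. Full version: arXiv:0810.0674.

\bibitem{BHMS10}
F.~Bunke, H.~W. Hamacher, F.~Maffioli, and A.~Schwahn.
Minimum cut bases in undirected networks.
{\em Discrete Applied Mathematics}, 158, 2010.

\bibitem{EG77}
J.~Edmonds and R.~Giles.
A min-max relation for submodular functions on graphs.
{\em Annals of Discrete Mathematics}, 1:185--204, 1977.

\bibitem{GH61}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
{\em Journal of the SIAM}, 9(4):551--570, 1961.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{Has88}
R.~Hassin.
Solution bases of multiterminal cut problems.
{\em Mathematics of Operations Research}, 13(4):535--542, 1988.

\bibitem{Lov76}
L.~Lov\'asz.
On two minimax theorems in graph.
{\em Journal of Combinatorial Theory, Series B}, 21:96--103, 1976.

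\bibitem{RSS08}
Y.~Rabani, L.~J. Schulman, and C.~Swamy.
Approximation algorithms for labeling hierarchical taxonomies.
In {\em Proc.\ SODA}, 2008.

\bibitem{STV22}
N.~Schlomberg, H.~Thiele, and J.~Vygen.
Packing cycles in planar and bounded-genus graphs.
arXiv:2207.00450, 2022.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
{\em Mathematical Programming}, 62:461--474, 1993.

\end{thebibliography}
\end{small}

\end{document}
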